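# The minimum feedback rate for outage-optimal beamforming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koyuncu and Jafarkhani showed that variable-length feedback achieves the full-CSIT outage probability of a $t\times1$ Rayleigh channel at rate $\Theta(1/P)$, for fixed $t$ as the power $P\to\infty$. They asked for the minimum such rate. We give an explicit one-dimensional integral that is always within one bit of the minimum rate, and within $O(\ln^2t/t)$ bits of it uniformly over all powers and data rates. This error order is exact. We also determine the high-SNR expansion of the minimum rate up to $O(P^{-t})$. The main step is a converse showing that random codebooks are optimal up to a vanishing additive error, at every codebook size.

## 1. The problem and the results

Let $t\ge2$, $d=t-1$, $h\sim\mathrm{CN}(0,I_t)$ and $S=\|h\|^2$. Then $S\sim\mathrm{Gamma}(t)$; all gamma laws here have scale one. For data rate $\rho$ and power $P$, put $\alpha=(2^\rho-1)/P$. A unit vector $x\in\mathbb C^t$ *serves* $h$ if $|\langle x,h\rangle|^2\ge\alpha$.

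We use the model of [1]. A quantizer maps $h$ measurably to a binary string, and each string to a unit beamforming vector. The empty string is allowed, and there is no prefix condition. The *rate* is the expected length of the string. An *outage* occurs when the chosen vector does not serve $h$. Write
$$F=\Pr(S\le\alpha),\qquad Q=1-F,\qquad p=1-e^{-\alpha}.$$
With full channel state information at the transmitter (CSIT), the outage probability is $F$. Let $R^*=R^*(t,\alpha)$ be the infimum of the rates of quantizers whose outage probability equals $F$.

The letters $c,C$ denote positive absolute constants that may change from line to line. The notation $\mathbb E[Y;A]$ means $\mathbb E[Y\mathbf 1_A]$.

### Previous results

Koyuncu and Jafarkhani [1] proved that $R^*\le C_t(\alpha+\alpha^t)$, and their converse gives $R^*\ge p-F$. Hence $R^*=\Theta(1/P)$ for fixed $t$ and $\rho$. Their arguments also give $R^*=\alpha+O_t(\alpha^2)$ as $\alpha\to0$, if the codebook starts with two orthogonal vectors. They proposed using random codebooks and posed the problem of determining $R^*$. See also the journal version [2].

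Koyuncu, Zou and Jafarkhani [3] showed that the rate can be bounded by a function of $\alpha$ alone, even when training and feedback are interleaved.

For fixed-length feedback, the standard converse is the union bound over spherical caps [4], and the standard construction is random vector quantization [5]. Random codebooks are known to be optimal for capacity in a large-system limit [6]. In Jindal's broadcast-channel analysis they cost at most $1.44$ extra bits [7]. General one-shot lossy coding bounds leave a logarithmic gap [8].

The union bound ignores overlaps between caps, so it leaves a constant gap to random coding. The closest geometric result I know is due to Hoehner and Kur [9]. Using Šidák's inequality, they prove that random antipodal partial coverings of the sphere in $\mathbb R^m$ by $N$ caps are asymptotically optimal when $N\to\infty$ and $\ln N=o(\sqrt m)$. They note that larger $N$ requires a different approach. Our problem concerns complex caps and requires all $N$.

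### New results

Define
$$q(s)=\Big(1-\frac\alpha s\Big)^{t-1}\quad(s>\alpha),\qquad \psi(q)=\sum_{k\ge1}(1-q)^{2^k-1}\quad(0<q\le1),$$
and
$$G=G(t,\alpha)=\int_\alpha^\infty\psi(q(s))\,\frac{s^{t-1}e^{-s}}{(t-1)!}\,ds .$$

**Theorem 1 (the minimum rate).**

(a) For all $t\ge2$ and $\alpha>0$,
$$0\le G-R^*\le Q\,\min\Big\{1,\ \frac{C\min(\alpha,\ln t)^2}{t}\Big\}.$$

(b) For all $t\ge2$ and $\alpha>0$,
$$\Big(1-\frac{C\ln t}{t}\Big)G\le R^*\le G .$$

(c) If $t$ is sufficiently large and $1\le\alpha\le\frac12\ln t$, then $G-R^*\ge c\alpha^2/t$. Moreover, as $t\to\infty$,
$$\sup_{\alpha>0}(G-R^*)=\Theta\Big(\frac{\ln^2t}{t}\Big),\qquad \sup_{\alpha>0}\Big(1-\frac{R^*}{G}\Big)=\Theta\Big(\frac{\ln t}{t}\Big).$$

The next theorem determines the coefficients of $P^{-1},\dots,P^{-(t-1)}$ in the minimum rate.

**Theorem 2 (high SNR).** For all $t\ge2$ and $\alpha>0$,
$$\Big|R^*-\sum_{k=1}^{\lfloor\log_2t\rfloor}(1-e^{-\alpha})^{2^k-1}\Big|\le C\alpha^t .$$

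The converse also applies to fixed-length feedback.

**Theorem 3 (fixed codebook size).** For all $t\ge2$, $\alpha>0$ and $N\ge1$, every quantizer with $N$ beamforming vectors has outage probability at least
$$F+\mathbb E\big[(1-q(S))^N;S>\alpha\big]-CQ\,\frac{\ln^2t}{t}.$$
The sum of the first two terms is the mean outage probability of a codebook of $N$ independent uniform vectors.

**Corollary 4.**

(i) For fixed $\alpha$, $\lim_{t\to\infty}R^*(t,\alpha)=\psi(e^{-\alpha})$.

(ii) For fixed $\beta\in(0,1)$ and $t\to\infty$, with $\gamma_{\rm E}$ denoting Euler's constant,
$$R^*(t,\beta t)=(t-1)\log_2\frac1{1-\beta}+\frac1{\ln2}\Big(\frac{\beta(2-\beta)}{2(1-\beta)^2}-\gamma_{\rm E}\Big)-\frac12+o(1).$$

(iii) As $\alpha\to\infty$, the best bound independent of the number of antennas is
$$\sup_{t\ge2}R^*(t,\alpha)=\big(\tfrac12+o(1)\big)\,\alpha\log_2\alpha .$$

The bound $R^*\le G$ and the one-bit gap come from the classical arguments of [1, 4, 5]. The main new point is that the gap vanishes uniformly in $\alpha$. To prove this, we write the law of $h$ given $S>\alpha$ exactly as a mixture of Gaussians on affine complex hyperplanes. On a typical hyperplane, each codeword fails on a convex set of probability close to one. A correlation inequality then shows that these sets intersect almost as much as independent sets would. We have not optimized the absolute constants.

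## 2. Reduction and elementary bounds

Fix a sequence of unit vectors $x_1,x_2,\dots$. Let $\nu(h)$ be the first index whose vector serves $h$, with $\nu(h)=\infty$ if there is none. For $u$ uniform on the unit sphere of $\mathbb C^t$, put
$$U_N(s)=\Pr\big(\nu(\sqrt s\,u)>N\big).$$

**Lemma 5.** With the infimum taken over all sequences of unit vectors,
$$R^*=\inf\sum_{k\ge1}\mathbb E\big[U_{2^k-1}(S);S>\alpha\big]. \tag{1}$$

*Proof.* The direction of $h$ is uniform and independent of $S$. Hence the sum equals $\mathbb E[\lfloor\log_2\nu(h)\rfloor;S>\alpha]$. List the binary strings by increasing length, so that the $n$th has length $\lfloor\log_2n\rfloor$.

Given a quantizer with outage probability $F$, let $x_n$ be the vector assigned to the $n$th string, chosen arbitrarily if that string is unused. Outage is certain when $S<\alpha$, so it almost surely does not occur when $S>\alpha$. On the latter event, the index sent is therefore almost surely at least $\nu(h)$. This proves "$\ge$".

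Conversely, suppose the sum is finite. Then $\nu(h)<\infty$ almost surely on $\{S>\alpha\}$. As in [1], send string number $\nu(h)$ when it is finite, and the empty string otherwise. This quantizer has outage probability $F$, and its rate is the sum. ∎

For any unit vector $x$,
$$\Pr(|\langle x,u\rangle|^2\ge w)=(1-w)^d\qquad(0\le w\le1). \tag{2}$$
Thus, for $s>\alpha$, we have $U_1(s)=1-q(s)$ and $U_N(s)\ge(1-Nq(s))_+$. If the $x_n$ are independent and uniform, the mean of $U_N(s)$ is $(1-q(s))^N$. Averaging the sum in (1) gives
$$R^*\le G. \tag{3}$$

Call a set $\mathcal N$ of positive integers *sparse* if consecutive elements $N<N'$ satisfy $N'\ge2N+1$. We need two cases: $\mathcal N=\{2^k-1:k\ge1\}$, and singletons. Put $\psi_{\mathcal N}(q)=\sum_{N\in\mathcal N}(1-q)^N$.

**Lemma 6.** For every sparse $\mathcal N$ and $0<q<1$:

1. $\psi_{\mathcal N}(q)\le\psi(q)$ and $\frac12\ln(1/q)\le\psi(q)\le\log_2(1/q)$.
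2. $\sum_{N\in\mathcal N}(Nqe^{-Nq})^{1/2}\le C$.
3. $-C/q\le\psi_{\mathcal N}'(q)\le0$ and $0\le\psi_{\mathcal N}''(q)\le C/q^2$.
4. $\psi_{\mathcal N}(q)-\sum_{N\in\mathcal N}(1-Nq)_+\le1$.

*Proof.* The $k$th element of $\mathcal N$ is at least $2^k-1$, so $\psi_{\mathcal N}\le\psi$. If $M$ is geometric on $\{1,2,\dots\}$ with mean $1/q$, then $\psi(q)=\mathbb E\lfloor\log_2M\rfloor\le\log_2(1/q)$. Grouping the indices $2^k-1\le n\le2^{k+1}-2$ gives
$$\psi(q)\ge\sum_{n\ge1}\frac{(1-q)^n}{n+1}\ge\frac12\ln\frac1q .$$

Each interval $[2^{j-1/2},2^{j+1/2})$, $j\in\mathbb Z$, contains at most one of the numbers $Nq$. This proves part 2. It also bounds $\sum(Nq)^re^{-Nq}$ for $r=1,2$. Part 3 follows by termwise differentiation, since $(1-q)^{N-r}\le e^2e^{-Nq}$ for $N\ge r$.

For part 4, let $\theta(\lambda)=e^{-\lambda}-(1-\lambda)_+$. This function increases on $[0,1]$, decreases afterwards, and is at most $\lambda^2/2$. Using the same intervals, the difference in part 4 is at most
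$$\theta(1)+\theta(2^{-1/2})+\sum_{j\ge1}2^{-2j-2}+\sum_{j\ge0}e^{-2^{j+1/2}}<0.37+0.21+0.09+0.31<1.\qquad∎$$

By part 3, $\psi_{\mathcal N}(q)+C\ln q$ is concave. Hence every random variable $Y\in(0,1)$ with $\mathbb E\ln Y>-\infty$ satisfies
$$\mathbb E\psi_{\mathcal N}(Y)\le\psi_{\mathcal N}(\mathbb EY)+C(\ln\mathbb EY-\mathbb E\ln Y). \tag{4}$$

Put $L(s)=\ln\frac s{s-\alpha}$, so that $-\ln q(s)=d\,L(s)$, and put $J=d\,\mathbb E[L(S);S>\alpha]$. The density of $S$ is at most one, so
$$\mathbb E[L(S)^2;S>\alpha]\le\alpha\int_1^\infty\ln^2\frac y{y-1}\,dy\le C\alpha. \tag{5}$$
In particular, $G\le J/\ln2<\infty$.

The advantage of a given sequence over random coding is
$$D(s)=\psi_{\mathcal N}(q(s))-\sum_{N\in\mathcal N}U_N(s).$$
It may equal $-\infty$. By part 4 of Lemma 6,
$$D(s)\le1\qquad(s>\alpha). \tag{6}$$
For $\mathcal N=\{2^k-1:k\ge1\}$, Lemma 5 says that $G-R^*$ is the supremum of $\mathbb E[D(S);S>\alpha]$ over all sequences.

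## 3. A Gaussian inequality for large convex sets

Let $\gamma$ be standard Gaussian measure on $\mathbb R^m$. We use three published results.

- **Gaussian correlation inequality** (Royen [10]). For origin-symmetric convex sets $A_i$, we have $\gamma(\bigcap_{i\le N}A_i)\ge\prod_{i\le N}\gamma(A_i)$. Integrating over level sets gives $\int\prod g_i\,d\gamma\ge\prod\int g_i\,d\gamma$ for even log-concave functions $g_i\ge0$.
- **Prékopa's theorem** [11]. Marginals of log-concave functions are log-concave.
- **Local central limit theorem** [12, §19]. For i.i.d. centered random vectors with a bounded density and finite nonsingular covariance, the densities of the normalized sums converge uniformly to the corresponding Gaussian density.

The next lemma needs no symmetry. Its proof uses the doubling method familiar from work on centered Gaussian correlation inequalities; see Nakamura and Tsuji [13]. Centering by exponential tilts is also used by Mulgund [14].

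**Lemma 7.** Let $K_1,\dots,K_N\subset\mathbb R^m$ be convex, and let $\delta_i=1-\gamma(K_i)$. Then
$$\gamma\Big(\bigcap_iK_i\Big)\ge\exp\Big(-\sum_i\delta_i\Big)-C\sum_i\delta_i^{3/2}.$$

*Proof.* Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. If some $\delta_i>\Phi(-1)$, the right side is negative for a suitable $C$. Sets with $\delta_i=0$ can be discarded. So assume that $0<\delta_i\le\Phi(-1)$ for all $i$.

*Step 1: centering each set.* Fix $i$, and write $\gamma(K_i)=\Phi(b)$ with $b\ge1$. Define
$$Z_i(z)=\int_{K_i}e^{\langle z,y\rangle}\,d\gamma(y).$$
Among sets of measure $\Phi(b)$, this integral is smallest for a half-space on which $\langle z,y\rangle$ is smallest. Therefore
$$\ln Z_i(z)\ge H(|z|),\qquad H(\lambda)=\lambda^2/2+\ln\Phi(b-\lambda).$$

For a standard normal $Y$, we have $H''(\lambda)=\operatorname{Var}(Y\mid Y<b-\lambda)>0$. This is at least an absolute constant on $[0,b]$, because $\operatorname{Var}(Y\mid Y<r)$ is positive and continuous on $[0,\infty)$ and tends to one. Also, $H'(b)=b-\sqrt{2/\pi}>0$, so $H$ increases to infinity on $[b,\infty)$.

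It follows that $Z_i$ attains its minimum at some point $z_i$, and that
$$\ln Z_i(z_i)\ge H(0)-CH'(0)^2=\ln(1-\delta_i)-C\frac{\varphi(b)^2}{\Phi(b)^2}\ge-\delta_i-C\delta_i^{3/2}. \tag{7}$$
The last step uses $\delta_i=\Phi(-b)\ge\varphi(b)/(2b)$, which implies $\varphi(b)^2\le C\delta_i^{3/2}$.

Since $\nabla Z_i(z_i)=0$, the log-concave function
$$f_i(y)=\mathbf 1_{K_i}(y)\,e^{\langle z_i,y\rangle}/Z_i(z_i)$$
is the $\gamma$-density of a centered probability measure. This measure has a bounded Lebesgue density and finite nonsingular covariance.

*Step 2: doubling.* Define
$$Tf(y)=\int f\Big(\frac{y+w}{\sqrt2}\Big)f\Big(\frac{y-w}{\sqrt2}\Big)\,d\gamma(w).$$
If $Y,Y'$ are independent with $\gamma$-density $f$, then $(Y+Y')/\sqrt2$ has $\gamma$-density $Tf$. By Prékopa's theorem, $T$ preserves log-concavity. For log-concave $f$ and fixed $y$, the integrand is even and log-concave in $w$.

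Put $I_k(z)=\int e^{\langle z,y\rangle}\prod_iT^kf_i(y)\,d\gamma(y)$. Write $I_k(z)^2$ as a double integral, rotate the two variables by $45^\circ$, and apply Royen's inequality in $w$. This gives $I_k(z)^2\ge I_{k+1}(\sqrt2z)$, and hence
$$I_0(z)^{2^k}\ge I_k(2^{k/2}z).$$
By the local central limit theorem, there is $\eta>0$ such that $\prod_iT^kf_i\ge\eta$ almost everywhere on the unit ball for all large $k$. Thus
$$I_0(z)^{2^k}\ge\eta\,\gamma(|y|\le1)\,e^{-2^{k/2}|z|}.$$
Taking $2^k$th roots and letting $k\to\infty$ shows that $I_0(z)\ge1$ for every $z$.

Choose $z=-\sum_iz_i$. We obtain $\gamma(\bigcap K_i)\ge\prod Z_i(z_i)$. Now use (7) and the inequality $e^{-r-r'}\ge e^{-r}-r'$ for $r,r'\ge0$. ∎

## 4. A local converse

**Lemma 8.** Let $d\ge2$, $a>\alpha$, $B>0$ and $X\sim\mathrm{Gamma}(d)$. Put
$$s_1=a+Bd,\qquad\Lambda=\frac{d^2\alpha B}{s_1(s_1-\alpha)} .$$
If $1\le\Lambda\le d/2$, then for every sequence of unit vectors and every sparse $\mathcal N$,
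$$\mathbb E\,D(a+BX)\le C\big(e^{-\Lambda/64}+\Lambda^2/d\big).$$

*Proof.* Write $\bar q=\mathbb E\,q(a+BX)$.

*Step 1: a Gaussian on a random hyperplane.* Let $v$ be a uniform unit vector. Given $v$, let $g$ be a standard complex Gaussian vector in $v^\perp$. The law of
$$\tilde h=\sqrt a\,v+\sqrt B\,g$$
is unitarily invariant, and $\|\tilde h\|^2$ has the law of $a+BX$.

Given $v$, the set
$$K_i=\{g\in v^\perp:|\langle x_i,\sqrt a\,v+\sqrt B\,g\rangle|^2<\alpha\}$$
is convex. Let $\delta_i(v)$ be the conditional probability of its complement. Then $\mathbb E\delta_i(v)=\bar q$. Apply Lemma 7 conditionally on $v$, and then Jensen's inequality:
$$\mathbb E\,U_N(a+BX)\ge e^{-N\bar q}-C\sum_{i\le N}\mathbb E\,\delta_i(v)^{3/2}. \tag{8}$$

*Step 2: the error term.* Put $w=|\langle x_i,v\rangle|^2$ and $s_0=a+Bd/2$. Given $v$, the variable $\langle x_i,g\rangle$ has the law of $\sqrt{1-w}\,\xi$, where $\xi\sim\mathrm{CN}(0,1)$. For $x_i$ to serve $\tilde h$, it is necessary that
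$$\sqrt B\,|\xi|\ge\frac{\sqrt\alpha-\sqrt{aw}}{\sqrt{1-w}} .$$
The derivative of the right side with respect to $\sqrt w$ has the sign of $\sqrt{\alpha w}-\sqrt a$, which is negative. For $w\le\alpha/s_0$, the right side is therefore at least
$$\frac{\sqrt\alpha\,(\sqrt{s_0}-\sqrt a)}{\sqrt{s_0-\alpha}}\ge\frac{\sqrt\alpha\,Bd}{4\sqrt{s_0(s_0-\alpha)}}\ge\frac{\sqrt{B\Lambda}}4 .$$
Since $|\xi|^2$ is exponential with mean one, $\delta_i(v)\le e^{-\Lambda/16}$ whenever $w\le\alpha/s_0$.

By (2), the remaining event has probability $q(s_0)$. The derivative $(\ln q)'(s)=d\alpha/(s(s-\alpha))$ is decreasing, so $q(s_0)\le e^{-\Lambda/2}q(s_1)$. Also, $\bar q\ge q(s_1)\Pr(X\ge d)\ge c\,q(s_1)$. Consequently,
$$\mathbb E\,\delta_i(v)^{3/2}\le e^{-\Lambda/32}\bar q+q(s_0)\le Ce^{-\Lambda/32}\bar q .$$

Combining this with (8) and $U_N\ge0$ gives
$$(1-\bar q)^N-\mathbb E\,U_N(a+BX)\le\min\{e^{-N\bar q},\,CN\bar qe^{-\Lambda/32}\}\le Ce^{-\Lambda/64}(N\bar qe^{-N\bar q})^{1/2}.$$
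Summing with part 2 of Lemma 6, we obtain
$$\psi_{\mathcal N}(\bar q)-\sum_{N\in\mathcal N}\mathbb E\,U_N(a+BX)\le Ce^{-\Lambda/64}. \tag{9}$$

*Step 3: the fluctuation of the radius.* Let $f(y)=\ln q(a+By)$ for $y>0$. This function is concave, and $f'(d)=\Lambda/d$. Moreover,
$$y^2f'(y)=\frac{d\alpha}B\cdot\frac{By}{a+By}\cdot\frac{By}{a-\alpha+By}$$
is increasing. Integrating from $d$ to $y$, these two facts give
$$\Lambda(1-d/y)\le f(y)-f(d)\le\Lambda(y/d-1).$$
Since $\mathbb E[1/X]=1/(d-1)$, the lower bound yields $\mathbb Ef(X)\ge f(d)-\Lambda/(d-1)$. The upper bound and the gamma moment generating function yield
$$\ln\bar q\le f(d)-\Lambda-d\ln(1-\Lambda/d)\le f(d)+\Lambda^2/d .$$
Thus $\ln\bar q-\mathbb Ef(X)\le3\Lambda^2/d$. By (4),
$$\mathbb E\,\psi_{\mathcal N}(q(a+BX))\le\psi_{\mathcal N}(\bar q)+C\Lambda^2/d .$$
Together with (9), this proves the lemma. ∎

## 5. The uniform converse

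Let $\tilde S$ have the law of $S$ given $S>\alpha$. The density of $\tilde S-\alpha$ is proportional to $(\alpha+y)^de^{-y}$ for $y>0$. By the binomial theorem,
$$\tilde S-\alpha\ \text{ has a mixture of the laws }\mathrm{Gamma}(j),\quad1\le j\le t. \tag{10}$$
In particular, $\tilde S-\alpha$ is stochastically smaller than $S$. Clearly $\tilde S$ is stochastically larger than $S$.

**Proposition 9.** There is an absolute constant $t_0$ such that, for all $t\ge t_0$, all $\alpha>0$, every sequence of unit vectors and every sparse $\mathcal N$,
$$\mathbb E[D(S);S>\alpha]\le CQ\,\frac{\min(\alpha,\ln t)^2}{t}.$$

*Proof.* We take $t$ large throughout.

**Case 1: $\alpha>2048\ln t$.** Define the real number
$$n=\frac{d^2\alpha}{512(\alpha+t)\ln t}.$$
Since $d^2\ge t^2/2$, we have $n\ge t\min(\alpha,t)/(2048\ln t)>t$.

Choose a random index $j$ with the mixing weights in (10). Given $j$, let $B\sim\mathrm{Beta}(j,n-j)$. Let $X\sim\mathrm{Gamma}(d)$ and $X'\sim\mathrm{Gamma}(n-d)$ be independent of each other and of $(j,B)$. The product of independent $\mathrm{Beta}(j,n-j)$ and $\mathrm{Gamma}(n)$ variables is $\mathrm{Gamma}(j)$. We may therefore take
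$$\tilde S=\alpha+BX'+BX .$$
Conditionally on $(B,X')$, this has the form in Lemma 8, with
$$a=\alpha+BX',\qquad s_1=a+Bd,\qquad\Lambda=512\ln t\cdot\frac n{X'+d}\cdot\frac{\alpha+t}{s_1}.$$

By Chebyshev's inequality and the two stochastic comparisons above, with probability at least $1-C/t$ we have
$$\frac d2\le X\le2d,\qquad\frac n2\le X'+d\le2n,\qquad\max(\alpha,t/2)\le\tilde S\le\alpha+2t .$$
On this event $\tilde S/2\le s_1\le2\tilde S$, so $(\alpha+t)/6\le s_1\le4(\alpha+t)$. Hence
$$64\ln t\le\Lambda\le6144\ln t. \tag{11}$$

The event (11) depends only on $(B,X')$, and it has probability at least $1-C/t$. On it, Lemma 8 applies and gives $\mathbb E[D(\tilde S)\mid B,X']\le C\ln^2t/t$. Off it, use (6). We obtain $\mathbb ED(\tilde S)\le C\ln^2t/t$. Multiplying by $Q$ proves this case.

**Case 2: $\alpha\le2048\ln t$.** We have $F\le\alpha^t/t!$. By Stirling's formula, uniformly in this range of $\alpha$,
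$$Q\ge\frac34,\qquad e^\alpha\sqrt F+(1+\alpha)F+\frac{d(2\alpha)^t}{d!}\le\frac{\alpha^2}{t^2}. \tag{12}$$

The sets $\{h:|\langle x_i,h\rangle|^2<\alpha\}$ are symmetric and convex, and each has probability $p$. Royen's inequality gives, for every $t$ and $\alpha$,
$$\mathbb E[U_N(S);S>\alpha]\ge(p^N-F)_+ . \tag{13}$$
Now $\min(p^N,F)\le\sqrt F\,p^{N/2}$ and $1-\sqrt p\ge e^{-\alpha}/2$. Hence
$$\sum_{N\in\mathcal N}\mathbb E[U_N(S);S>\alpha]\ge\psi_{\mathcal N}(e^{-\alpha})-2e^\alpha\sqrt F. \tag{14}$$

Next we bound $J$. For $s\ge2\alpha$, we have $L(s)\le\alpha/s+\alpha^2/s^2$. On $[\alpha,2\alpha]$, the density of $S$ is at most $(2\alpha)^d/d!$, and $\int_\alpha^{2\alpha}L(s)\,ds=2\alpha\ln2$. Using $\mathbb ES^{-1}=1/d$ and $\mathbb ES^{-2}=1/(d(d-1))$, we get
$$J\le\alpha+\frac{\alpha^2}{d-1}+\frac{d(2\alpha)^t}{d!}\le\alpha+\frac{C\alpha^2}t. \tag{15}$$

A fixed vector serves $h$ with probability $e^{-\alpha}$, so $\mathbb Eq(\tilde S)=e^{-\alpha}/Q$. Apply (4) to $q(\tilde S)$. Since $\psi_{\mathcal N}$ is nonnegative and decreasing, and $Q\ln(1/Q)\le F$,
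$$\begin{aligned}\mathbb E[\psi_{\mathcal N}(q(S));S>\alpha]&\le Q\,\psi_{\mathcal N}(e^{-\alpha}/Q)+C\big(J-Q\alpha+Q\ln(1/Q)\big)\\&\le\psi_{\mathcal N}(e^{-\alpha})+C\big(J-\alpha+(1+\alpha)F\big).\end{aligned}$$
Subtract (14), and use (12) and (15). This gives $\mathbb E[D(S);S>\alpha]\le C\alpha^2/t$. That suffices, because $Q\ge3/4$ and $\alpha\le2048\min(\alpha,\ln t)$. ∎

### Proof of Theorem 1(a)

Take $\mathcal N=\{2^k-1:k\ge1\}$. Equations (3) and (6) give $0\le G-R^*\le Q$. Proposition 9 gives the other bound when $t\ge t_0$. When $t<t_0$ and $\alpha\ge1$, it follows from $G-R^*\le Q$ by enlarging $C$.

Finally, suppose $t<t_0$ and $\alpha<1$. Then $Q\ge1/e$. The $N=1$ contribution to $D$ is zero, so
$$D(s)\le\sum_{k\ge2}(1-q(s))^{2^k-1}\le(1-q(s))^2\psi(q(s))\le\Big(\frac{d\alpha}s\Big)^2\frac{d\,L(s)}{\ln2}.$$
The density of $S$ at $s$ is at most $s$. Therefore
$$G-R^*\le\frac{d^3\alpha^2}{\ln2}\int_1^\infty\frac1y\ln\frac y{y-1}\,dy\le C\alpha^2,$$
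which is the required bound in this range. ∎

### Proof of Theorem 1(b)

Lemma 6 gives $\psi(q(s))\ge d\alpha/(2s)$, and (10) gives $\mathbb E\tilde S\le\alpha+t$. By Jensen's inequality,
$$G\ge\frac{Qd\alpha}{2(\alpha+t)}\ge\frac{Q\min(\alpha,t)}8 .$$
Divide the bound in part (a) by this. ∎

### Proof of Theorem 3

The outage probability is at least $F+\mathbb E[U_N(S);S>\alpha]$, with equality if a serving vector is chosen whenever one exists. Take $\mathcal N=\{N\}$. Apply Proposition 9 for $t\ge t_0$, and (6) for $t<t_0$. ∎

## 6. High SNR, and sharpness of the error

Consider the sequence consisting of the standard basis $e_1,\dots,e_t$ followed by independent uniform vectors. Let $A=\{\max_i|h_i|^2<\alpha\}$, so that $\Pr(A)=p^t$.

A term of (1) with $N=2^k-1<t$ is at most $p^N$. A term with $N\ge t$ has mean
$$\mathbb E[\mathbf 1_A(1-q(S))^{N-t};S>\alpha].$$
The successive exponents $N-t$ are at least $0,1,3,7,\dots$, so these powers sum to at most $1+\psi(q(S))$. By Lemma 6,
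$$R^*\le\sum_{k=1}^{\lfloor\log_2t\rfloor}p^{2^k-1}+\Delta,\qquad\Delta=\mathbb E\Big[\mathbf 1_A\Big(1+\frac{d\,L(S)}{\ln2}\Big);S>\alpha\Big]. \tag{16}$$

### Proof of Theorem 2

The lower bound follows from (1) and (13), since $F\log_2t\le\alpha^t$.

For the upper bound, we show that $\Delta\le C\alpha^t$. The variables $|h_i|^2/\alpha$ are independent, with densities at most $\alpha$. Let $V$ be a sum of $t$ independent uniform variables on $[0,1]$. Then
$$\Delta\le\alpha^t\Big(1+\frac d{\ln2}\,\mathbb E\Big[\ln\frac V{V-1};V>1\Big]\Big).$$
When $V\ge\max(2,t/4)$, the logarithm is at most $8/t$. The complementary event has probability at most $Ce^{-t/8}$, by Hoeffding's inequality. The density of $V$ is at most one, so Cauchy–Schwarz and the integral in (5) bound the contribution of that event by $Ce^{-t/16}$. The expectation is therefore at most $C/t$. ∎

### Proof of Theorem 1(c)

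If $0<\alpha\le\frac12\ln t$, then $p^t\le e^{-\sqrt t}$. By (5) and Cauchy–Schwarz, $\Delta\le p^t+Cd\sqrt\alpha\,p^{t/2}$. Thus, for large $t$,
$$R^*\le\psi(e^{-\alpha})+t^{-2}. \tag{17}$$

Assume also that $\alpha\ge1$. Put $\bar q=\mathbb Eq(\tilde S)=e^{-\alpha}/Q$, which is at most $1/2$ by (12). Some $N=2^k-1$ lies in $[1/\bar q,3/\bar q]$. For $0<y\le\bar q$, it follows that
$$\psi''(y)\ge N(N-1)(1-\bar q)^{N-2}\ge c/\bar q^{\,2}.$$
Hence the remainder $\psi(y)-\psi(\bar q)-\psi'(\bar q)(y-\bar q)$ is at least $c(1-y/\bar q)^2$ for $y\le\bar q$. By convexity, it is nonnegative for all $y$.

By the central limit theorem, the event $\alpha<S\le d-\sqrt d$ has probability at least $c$. On this event,
$$q(S)\le e^{-d\alpha/S}\le\bar q\,e^{-\alpha/\sqrt d}.$$
Taking the expectation of the remainder gives $G\ge Q\psi(\bar q)+c\alpha^2/t$. Parts 1 and 3 of Lemma 6 give $Q\psi(\bar q)\ge\psi(e^{-\alpha})-C(1+\alpha)F$. With (12) and (17), we conclude that $G-R^*\ge c\alpha^2/t$ for large $t$.

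The upper bounds on the two suprema follow from parts (a) and (b). For the lower bounds, take $\alpha=\frac12\ln t$, where $G\le J/\ln2\le C\ln t$ by (15). ∎

## 7. Proof of Corollary 4

Part (i) follows from (14) and (17), since $F\to0$.

For the other parts, we need the behavior of $\psi$ near zero. Let $W$ be exponential with mean one, and put
$$\omega(y)=\mathbb E\lfloor y+\log_2W\rfloor-y .$$
This function is bounded and has period one. Its mean over a period is
$$\mathbb E\log_2W-\frac12=-\frac{\gamma_{\rm E}}{\ln2}-\frac12 .$$
For $q=2^{-y}$, we have $\sum_{k\ge1}e^{-2^kq}=\mathbb E\big(\lfloor y+\log_2W\rfloor\big)_+$. Also, $|(1-q)^N-e^{-(N+1)q}|\le Cqe^{-Nq/2}$. Summed over $N=2^k-1$, these errors are $O(q\ln(1/q))$ as $q\to0$. Therefore
$$\psi(2^{-y})=y+\omega(y)+o(1)\qquad(y\to\infty). \tag{18}$$
In particular, $\psi(2^{-y})-y$ is bounded on $[0,\infty)$. By Theorem 1(a),
$$|R^*-J/\ln2|\le C. \tag{19}$$

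**Part (ii).** Let $f(y)=\ln\frac y{y-\beta}$, so that $L(S)=f(S/t)$. The event $|S/t-1|>(1-\beta)/2$ has exponentially small probability. By (5) and Cauchy–Schwarz, its contribution to $J$ is $o(1)$. Taylor expansion on the complement gives
$$J=d\,f(1)+\frac12f''(1)+o(1)=d\ln\frac1{1-\beta}+\frac{\beta(2-\beta)}{2(1-\beta)^2}+o(1).$$

Let $Y=\log_2(1/q(\tilde S))=d\,f(\tilde S/t)/\ln2$. By Stirling's formula and Scheffé's lemma, $(\tilde S-t)/\sqrt t$ converges in total variation to a standard normal variable. Since $f$ is smooth and monotone with $f'(1)\ne0$, a change of variables shows that $(Y-d\,f(1)/\ln2)/\sqrt t$ converges in total variation to a nondegenerate normal variable.

Hence $Y\bmod1$ converges in total variation to the uniform law. Equation (18) now gives
$$G=\frac J{\ln2}-\frac{\gamma_{\rm E}}{\ln2}-\frac12+o(1).$$
Finally, $R^*=G+o(1)$ by Theorem 1(a).

**Part (iii).** By (19), it suffices to prove $\sup_tJ\sim\frac12\alpha\ln\alpha$. Fix $0<\varepsilon<1/2$, and let $\alpha\to\infty$.

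The density of $S$ at $s\ge\alpha$ is a point probability of the Poisson law with mean $s$, so it is at most $C/\sqrt\alpha$. Also,
$$L(s)\le\ln(1+\sqrt\alpha)+\Big(\ln\frac{\sqrt\alpha}{s-\alpha}\Big)_+ .$$
Thus $J\le d(\frac12\ln\alpha+C)$. For $t\le(1+\varepsilon)\alpha$, this is at most $(1+\varepsilon+o(1))\frac12\alpha\ln\alpha$.

Suppose instead that $t>(1+\varepsilon)\alpha$. The event $S\ge(1+\varepsilon/2)\alpha$ contributes at most $C_\varepsilon d\,\mathbb E[\alpha/S]=C_\varepsilon\alpha$ to $J$. Its complement has probability at most $e^{-c_\varepsilon t}$, and by (5) it contributes $O_\varepsilon(1)$.

For the lower bound, take $t=\lceil\alpha+\alpha^{1/2+\varepsilon}\rceil$. With probability tending to one, $\alpha<S<\alpha+2\alpha^{1/2+\varepsilon}$. Hence $J\ge(\frac12-\varepsilon-o(1))\alpha\ln\alpha$. Letting $\varepsilon\to0$ completes the proof. ∎
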